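# The exact lifespan of stochastic reaction–diffusion equations on the real line

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $\partial_tu=\frac12\partial_x^2u+b(u)+\sigma(u)\dot W$ on $\mathbb R$, with space-time white noise, superlinear drift and non-decaying initial data. For nondegenerate $\sigma$ of at most linear growth, and under mild regularity assumptions, we prove that the lifespan is deterministic and equals
$$T^*=\liminf_{R\to\infty}\int^{e^R}\frac{dz}{b(z)+\sqrt{\log R}\,|\sigma(z)|}.$$
Before $T^*$ there is a unique solution. After $T^*$ the minimal solution is $+\infty$ everywhere. This gives a necessary and sufficient condition for global existence on the line. The condition is strictly stronger than Osgood's, which confirms a prediction of Salins. We also prove pathwise uniqueness for every locally Lipschitz $\sigma$, and global existence when $b=O(|z|\log|z|)$ and $\sigma=O(|z|^\gamma)$ with $\gamma<3/2$.

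## 1. Introduction

Let $W$ be a space-time white noise with respect to a filtration satisfying the usual conditions, and let $u_0$ be deterministic. We ask when
$$\partial_tu=\tfrac12\partial_x^2u+b(u)+\sigma(u)\dot W,\qquad u(0,\cdot)=u_0,\qquad x\in\mathbb R,\tag{1}$$
has a global solution.

### 1.1 Previous results

On a bounded interval the answer is given by Osgood's condition $\int^\infty dz/b(z)=\infty$. For regular drifts it is necessary and sufficient, both for additive noise [BG, FN] and for a class of multiplicative noises [JO]. Dalang, Khoshnevisan and Zhang [DKZ] proved global existence for $b=O(|z|\log|z|)$ and $\sigma=o(|z|\log^{1/4}|z|)$. Without drift, the threshold for the noise is $|z|^{3/2}$ [M1, M3, S3]. On the circle, Salins [S2] combined such noises with superlinear drifts and showed that strong noise can prevent explosion.

On the line, similar existence results hold when the solution decays at infinity [CH, CFHS]. Otherwise the solution is typically unbounded in $x$ at every positive time, and the best results known to us are the following.

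- Shang and Zhang [SZ] proved global well-posedness for log-Lipschitz $b=O(|z|\log|z|)$ and *bounded* Lipschitz $\sigma$.
- Salins [S1] treated *additive* noise and drifts whose ODE flow is bounded by $C_t\exp\exp(z^{\nu_t})$ with $\nu_t<2$. He predicted that Osgood's condition alone is not sufficient, and left a counterexample open.
- Foondun, Khoshnevisan and Nualart [FKN2] treated coefficients of linear growth, with growth restrictions on the local Lipschitz constants of both. They describe the removal of these restrictions as a long-standing problem.
- Explosion caused by the drift was known only when Osgood's condition fails. It is then instantaneous and everywhere if $\sigma$ is bounded above and below [FKN1]. Joseph and Ovhal [JO] proved instantaneous explosion for Lipschitz $\sigma$. They proved explosion everywhere for $\sigma(z)=z$ and $b(z)=z\log^{1+\theta}(1+z)$ with $\theta>3$.

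### 1.2 New results

Put $\|f\|_{(\lambda)}=\sup_x|f(x)|e^{-\lambda|x|}$. Let $C_{\rm tem}$ be the space of continuous functions for which these norms are finite for all $\lambda>0$. A *solution up to a bounded stopping time* $\tau$ is an adapted process with continuous paths in $C_{\rm tem}$ that satisfies (1) for $t\le\tau$ when tested against $C_c^\infty(\mathbb R)$. For polynomially bounded coefficients this is equivalent to the mild formulation, as in [Sh].

**Throughout, $\sigma$ is locally Lipschitz and**
$$|b(z)-b(z')|\le C|z-z'|\Big(\log^2(e+|z|+|z'|)+\log_+\frac1{|z-z'|}\Big).\tag{2}$$
This is weaker than the log-Lipschitz hypothesis of [SZ], and it allows drifts on both sides of Osgood's threshold. It implies
$$|b(z)|\le C(1+|z|)\log^2(e+|z|).\tag{3}$$

The main theorem uses two more hypotheses.

**(B)** The drift $b$ is bounded below. For large $z$, the ratio $b(z)/z$ is positive and nondecreasing, and $b(-z)\le b(z)$. As $z\to\infty$, the ratio $b(z)/(z\log z\log\log z)$ either stays bounded or tends to $\infty$.

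**(S)** There is a nondecreasing $\rho:[1,\infty)\to(0,\infty)$, with $\rho(z)/z$ nonincreasing, such that $|\sigma(z)|\le C\rho(|z|\vee1)$ for all $z$ and $|\sigma(z)|\ge c\rho(|z|\vee1)$ for $z\ge\inf u_0$, where $c>0$.

Hypothesis (S) covers additive noise, and $\sigma(z)=z$ with $\inf u_0>0$.

**Theorem 1 (exact lifespan).** *Let $u_0$ be bounded and continuous, and assume (B) and (S). For any large fixed $z_1$, put*
$$T^*=\liminf_{R\to\infty}\int_{z_1}^{e^R}\frac{dz}{b(z)+\sqrt{\log R}\,|\sigma(z)|}\in[0,\infty].\tag{4}$$
*Let $u^{(n)}$ be the global solution with drift $b\wedge n$, which exists by Theorem 2.*

*(a) Equation (1) has a unique solution $u$ on $[0,T^*)$. Almost surely, $u^{(n)}\uparrow u$ locally uniformly on $[0,T^*)\times\mathbb R$.*

*(b) Almost surely, $u^{(n)}\uparrow+\infty$ locally uniformly on $(T^*,\infty)\times\mathbb R$.*

*(c) If (1) has a solution up to $\tau$, then $\tau\le T^*$ a.s. This also holds for continuous solutions of which only the negative part is required to have continuous paths in $C_{\rm tem}$.*

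*In particular, (1) has a global solution if and only if $T^*=\infty$.*

The second theorem needs no monotonicity or sign condition on $b$, and does not assume (S).

**Theorem 2 (well-posedness).** *Let $u_0\in C_{\rm tem}$. Any two solutions of (1) up to $\tau$ coincide. Suppose also that $|\sigma(z)|\le C(1+|z|)^\gamma$ for some $\gamma<3/2$. Then (1) has a global strong solution in each of the following cases.*

*(i) $|b(z)|\le C(1+|z|)\log(e+|z|)$.*

*(ii) $u_0$ is bounded and $|b(z)|\le C(1+|z|)g(|z|)$, where $g(z)\ge\log(e+z)$ is continuous and nondecreasing, and $\int_y^{e^y}\frac{dz}{zg(z)}\to\infty$ as $y\to\infty$.*

*(iii) $|\sigma(z)|\ge c|z|\log^4|z|$ for large $|z|$.*

Case (i) extends the well-posedness theorem of [SZ] from bounded $\sigma$ to Mueller's whole subcritical range. For drifts satisfying (2), it also removes the restriction in [FKN2] on the Lipschitz constants of $\sigma$. The integral test in (ii) is sharp, by the next corollary.

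**Corollary 3.** *In Theorem 1, suppose $\rho(z)=z^\gamma$. Then*
$$T^*=\liminf_{y\to\infty}\int_y^{\exp(e^y)}\frac{dz}{b(z)}\quad(0\le\gamma<1),\qquad T^*=\liminf_{y\to\infty}\int_y^{e^y}\frac{dz}{b(z)}\quad(\gamma=1).$$
*In particular, define $b_*(z)=1$ for $z\le1$ and $b_*(z)=z\,b_*(\log z)$ for $z>1$. Thus $b_*(z)=z\log z\log\log z\cdots$, keeping the factors that exceed $1$. This drift satisfies Osgood's condition. For $\sigma(z)=(1+z^2)^{\gamma/2}$ and any bounded continuous $u_0$, the lifespan of (1) is*
$$2\ \text{ if }0\le\gamma<1,\qquad 1\ \text{ if }\gamma=1,\qquad\infty\ \text{ if }1<\gamma<\tfrac32.$$

We make no claim about the time $t=T^*$ or the endpoint $\gamma=3/2$.

### 1.3 Method

Formula (4) has a simple meaning. Somewhere in a window of length $R$, the noise imitates an extra drift of order $\sqrt{\log R}\,|\sigma(u)|$. The integral in (4) is the time the resulting peak needs to become so high that diffusion carries it to the origin at once. Powers of $R$ do not affect the limit.

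For existence, we improve a bound on each window of a nested family by using the bound on the next window. For explosion, we plant a peak at a random location by Girsanov's theorem and show that this barely changes the law. A local Kato inequality supplies all comparison arguments.

Several ingredients are borrowed. Comparison through finite-dimensional noise follows [DMP]. Controlling the supremum by the mass goes back to [M1] and [K], and the use of the Itô correction in case (iii) follows [S2]. Time-dependent weights appear in [SZ, S1], and stepwise lower bounds in [M2, JO]. The second-moment bound for mixtures is classical in statistics [IS].

## 2. Three tools

Write $p_t$ and $P_t$ for the heat kernel and semigroup, $\mathcal L=\partial_t-\frac12\partial_x^2$, and $\langle f,\phi\rangle=\int f\phi\,dx$. For an interval $I$, let $I^{+\ell}$ be its closed $\ell$-neighbourhood.

An equation $\mathcal Lu=D+S\dot W$ "on $J$" is tested against smooth functions compactly supported in the interior of $J$. The fields $D$ and $S$ are always predictable and, on bounded intervals, dominated by a continuous adapted process. We use the classical existence theory for globally Lipschitz coefficients [W, Sh].

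**Lemma 4.** *Let $T>0$, $2<q\le\infty$ and $\alpha=\frac18-\frac1{4q}$. Let $\xi$ be predictable and vanish outside an interval $J$ with $|J|\ge1$. Suppose $\|\xi(t)\|_{L^q}\le K(t)$, where $K>0$ is deterministic, continuous and nondecreasing. For $\lambda\ge1$, let $Z$ be the mild solution of $\mathcal LZ=-\lambda Z+\xi\dot W$ with $Z(0)=0$. Then for $r>0$,*
$$\mathbb P\Big(\sup_{t\le T,\,x\in\mathbb R}\frac{|Z(t,x)|}{K(t)}\ge r\Big)\le C|J|\Big(1+\log\frac{K(T)}{K(0)}\Big)\exp(-cr^2\lambda^{2\alpha}),$$
*where $c$ and $C$ depend only on $q$ and $T$.*

*Proof.* First let $K$ be constant. The factorization formula [DPZ] gives
$$Z(t)=\frac{\sin\pi\alpha}{\pi}\int_0^t(t-s)^{\alpha-1}e^{-\lambda(t-s)}P_{t-s}Y(s)\,ds,$$
where
$$Y(t,x)=\int_0^t\!\!\int(t-s)^{-\alpha}e^{-\lambda(t-s)}p_{t-s}(x-y)\xi(s,y)\,W(ds,dy).$$
Let $d=\operatorname{dist}(x,J)$. For $s\le T$, Hölder's inequality gives $\int p_s(x-y)^2\xi^2\,dy\le CK^2s^{4\alpha-1}e^{-d^2/2T}$. Hence the quadratic variation of the integral defining $Y(t,x)$ is at most $CK^2\lambda^{-2\alpha}e^{-d^2/2T}$.

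We have $\|P_sf\|_\infty\le s^{-1/2p}\|f\|_{L^p}$. So Hölder's inequality and the Burkholder–Davis–Gundy inequality give, uniformly in $p\ge3/\alpha$,
$$\mathbb E\sup|Z|^p\le C^p\,\mathbb E\|Y\|^p_{L^p([0,T]\times\mathbb R)}\le|J|\big(C'\sqrt p\,K\lambda^{-\alpha}\big)^p.$$
Apply Markov's inequality with $p=(r\lambda^\alpha/eC')^2$. If this $p$ is less than $3/\alpha$, the claim is trivial for large $C$.

For general $K$, cut $[0,T]$ at the times $t_j$ where $K(t_j)=e^jK(0)$. Apply the constant case to $\xi1_{[0,t_j]}$ for each $j$, and to $\xi$ itself. ∎

**Lemma 5 (local Kato inequality).** *Let $J$ be a bounded interval and $\tau$ a bounded stopping time. Let $w,F,\Sigma$ be bounded and predictable, with $w$ continuous in $L^2(J)$. Suppose $\mathcal Lw=F+\Sigma w\dot W$ on $J$ up to $\tau$. Then for every test function $\phi\ge0$ on $J$, the process*
$$\langle w^+(t),\phi\rangle-\int_0^t\Big(\tfrac12\langle w^+,\phi''\rangle+\langle F^+1_{\{w\ge0\}},\phi\rangle\Big)ds-\int_0^t\!\!\int\Sigma w^+\phi\,dW$$
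*is nonincreasing on $[0,\tau]$. The same holds with $w^+$ replaced by $|w|$ and $F^+1_{\{w\ge0\}}$ replaced by $|F|$.*

*Proof.* Freeze $w$ at $\tau$, and set $\Sigma=0$ after $\tau$ and outside $J$. Let $(e_k)$ be an orthonormal basis of $L^2(J)$ consisting of bounded functions, and put $B_k(t)=\int_0^t\int e_k\,dW$. Define
$$Z(t)=\sum_k\int_0^tP_{t-s}(\Sigma we_k)\,dB_k,\qquad Z_n(t)=\sum_{k\le n}\int_0^tP_{t-s}(\Sigma w_ne_k)\,dB_k,\qquad w_n=w-Z+Z_n.$$
The equation for $Z_n$ is a Lipschitz equation in $L^2(\mathbb R)$, so it has a unique solution.

For $f\in L^2(J)$ we have $\sum_k\|P_s(fe_k)\|_2^2=(4\pi s)^{-1/2}\|f\|_2^2$. Therefore $d_n(t)=\mathbb E\|Z_n(t)-Z(t)\|_2^2$ satisfies
$$d_n(t)\le C\int_0^t\frac{d_n(s)}{\sqrt{t-s}}\,ds+\sum_{k>n}\mathbb E\int_0^t\|P_{t-s}(\Sigma we_k)\|_2^2\,ds.$$
The last term tends to $0$ pointwise and boundedly. By the singular Gronwall lemma, so does $d_n$. Thus $w_n(t)\to w(t)$ in $L^2(\Omega\times J)$, boundedly in $t$.

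Up to $\tau$ we have $\mathcal Lw_n=F+\sum_{k\le n}\Sigma w_ne_k\dot B_k$ on $J$. Take a smooth convex $\psi$ with $\psi=0$ on $(-\infty,0]$, $\psi'=1$ on $[\varepsilon,\infty)$ and $\psi''\le2/\varepsilon$. Mollify $w_n$ in $x$ and apply Itô's formula at each $x$. Use $\psi'(f)f''\le(\psi(f))''$, integrate against $\phi$, and remove the mollification. For $s<t\le\tau$ this gives
$$\begin{aligned}\langle\psi(w_n),\phi\rangle\Big|_s^t\le{}&\int_s^t\Big(\tfrac12\langle\psi(w_n),\phi''\rangle+\langle F^+1_{\{w_n>0\}},\phi\rangle+\tfrac12\sum_{k\le n}\langle\psi''(w_n)w_n^2\Sigma^2e_k^2,\phi\rangle\Big)dr\\&+\sum_{k\le n}\int_s^t\langle\psi'(w_n)\Sigma w_ne_k,\phi\rangle\,dB_k.\end{aligned}$$
Since $z^2\psi''(z)\le2\varepsilon$, the Itô correction vanishes as $\varepsilon\to0$ with $n$ fixed. Also $\psi(z)$ and $z\psi'(z)$ tend uniformly to $z^+$.

Now let $n\to\infty$ along a subsequence with $w_n\to w$ a.e. Then $\limsup_n1_{\{w_n>0\}}\le1_{\{w\ge0\}}$, and the stochastic integrals converge in $L^2$. This proves the inequality for rational $s,t$, and continuity gives it for all $s,t$. For $|w|$, add the results for $w$ and $-w$. ∎

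By stopping and by restricting to $\mathcal F_0$-events, Lemma 5 extends to fields dominated by a continuous adapted process. Note that the bound on $\Sigma$ does not appear in the drift term.

**Lemma 6.** *Let $I$ be a compact interval, $\ell>0$ and $J=I^{+\ell}$.*

*(a) For each integer $m\ge2$ there is a test function $\phi$ on $J$ with $1_I\le\phi\le1$ and $|\phi''|\le C(m/\ell)^2(\phi+e^{-m}1_J)$. The constant $C$ is absolute.*

*(b) If $v$ is continuous, $F$ is bounded and $\mathcal Lv=F$ on $J$, then for $x\in I$,*
$$|v(t,x)|\le\sup_J|v(0)|+\int_0^tP_{t-s}(|F(s)|1_J)(x)\,ds+2e^{-\ell^2/2t}\sup_{[0,t]\times J}|v|.$$

*Proof.* (a) Take $\phi=\chi^m$, where $\chi$ is a standard cutoff, and use $\chi^{m-2}\le e^2(\chi^m+e^{-m})$.

(b) The functions $\pm v-\int_0^tP_{t-s}(|F|1_J)\,ds$ are subsolutions of the heat equation on $J$. Apply the maximum principle. Brownian motion started in $I$ leaves $J$ by time $t$ with probability at most $2e^{-\ell^2/2t}$. ∎

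## 3. Comparison, uniqueness and barriers

**Proposition 7.** *Fix $T$ and $M$. Let $u_n,v_n$ be continuous adapted fields up to stopping times $\tau_n\le T$, with $u_n\le Me^{|x|}$ and $v_n\ge-Me^{|x|}$. Suppose that for each $R$ and all large $n$, on $(-R,R)$ we have $u_n(0)\le v_n(0)$ and*
$$\mathcal Lu_n=D_n+\sigma(u_n)\dot W,\qquad\mathcal Lv_n=D_n'+\sigma(v_n)\dot W,\qquad D_n-D_n'\le b(u_n)-b(v_n)+\varepsilon_n,$$
*where $\varepsilon_n\ge0$ are constants tending to $0$. Then $\mathbb E\int_{-R}^R(u_n-v_n)^+(t\wedge\tau_n,x)\,dx\to0$ for all $R$ and all $t\le T$.*

*Proof.* Let $w=u_n-v_n$. Since $\sigma$ is locally Lipschitz, Lemma 5 applies to $w$. Let $R\ge2\vee\log M$ be an integer. Take $\phi$ from Lemma 6(a) with $I=[-R,R]$, $\ell=R$ and $m=R^2$.

Where $w\ge0$ and $|x|\le2R$, both $|u_n|$ and $|v_n|$ are at most $e^{3R}$. There, (2) and the inequality $w\log_+(1/w)\le R^2w+e^{-R^2}$ give
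$$D_n-D_n'\le CR^2w+Ce^{-R^2}+\varepsilon_n.$$
Hence $y_n(t)=\mathbb E\langle w^+(t\wedge\tau_n),\phi\rangle$ satisfies, for $s<t\le T$,
$$y_n(t)\le y_n(s)+C_1R^2\int_s^ty_n+CR^3e^{3R-R^2}+CR\varepsilon_n,$$
with constants independent of $n$ and $R$.

Suppose the conclusion holds at time $s$ for all $R$; it does for $s=0$. For $t\le s+1/(2C_1)$, Gronwall's lemma gives
$$\limsup_n\mathbb E\int_{-R}^Rw^+(t\wedge\tau_n)\,dx\le CR^3e^{3R-R^2/2}.$$
The left side is nondecreasing in $R$, so it is zero. Finitely many such steps reach $T$. ∎

Take constant sequences, stop when $\|u^+\|_{(1)}$ or $\|v^-\|_{(1)}$ reaches $M$, and let $M\to\infty$. This gives the following.

**Comparison principle.** *Suppose $u,v$ are continuous, $\mathcal Lu=b(u)+\sigma(u)\dot W$, and $\mathcal Lv=D+\sigma(v)\dot W$ with $D\ge b(v)$. If $u(0)\le v(0)$ and $u^+,v^-$ have continuous paths in $C_{\rm tem}$, then $u\le v$.*

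This proves the uniqueness statements in Theorems 1 and 2.

### Reduction of existence to a local estimate

From now on $|\sigma(z)|\le C(1+|z|)^\gamma$ with $1\le\gamma<3/2$. Choose locally Lipschitz $b_n$ with $|b_n|\le|b|$ and $|b_n-b|\le2/n$. To do so, approximate $b$ within $1/n$ and compose with $y\mapsto\operatorname{sgn}(y)(|y|-1/n)^+$. Let $\chi_n$ be smooth with $1_{[-n,n]}\le\chi_n\le1_{[-n-1,n+1]}$. Put
$$D_n(x,z)=\chi_n(x)\chi_n(z)b_n(z),\qquad S_n(x,z)=\chi_n(x)\chi_n(z)\sigma(z).$$
Let $u_n$ solve $\mathcal Lu_n=D_n(x,u_n)+S_n(x,u_n)\dot W$ with $u_n(0)=\chi_nu_0$. By Lemma 4, each $u_n$ is a.s. bounded on $[0,T]\times\mathbb R$.

Let $I_k=[-k^3,k^3]$. Consider deterministic continuous functions $N_k$ on $[0,T]$, defined for large $k$ and nondecreasing in both $t$ and $k$. Suppose $N_k(0)>\sup_{I_k}|u_0|$ and $N_k(0)\to\infty$. We call $(N_k)$ a *barrier* if the following holds for all large $k$, uniformly in $n$: whenever $\tau\le T$ is a stopping time with $|u_n(t)|\le N_{k+1}(t)$ on $I_{k+1}$ for $t\le\tau$,
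$$\mathbb P\Big(\sup_{I_k}|u_n(\tau)|\ge N_k(\tau)\Big)\le3k^{-2}.\tag{5}$$
We always write $L_k=\log N_k$.

**Proposition 8.** *Suppose that for every $\varepsilon>0$ there is a barrier with $\limsup_k k^{-3}L_k(T)\le\varepsilon$. Then (1) has a strong solution on $[0,T]$.*

*Proof.* Fix a large $k_0$. Let $\tau$ be the first time that $\sup_{I_k}|u_n|\ge N_k$ for some $k\ge k_0$, with $\tau=T$ if there is no such time. Since $u_n$ is bounded, only finitely many $k$ matter on each path. So if such a time exists, equality holds at $\tau$ for some $k\ge k_0$. By (5), this has probability at most $\sum_{k\ge k_0}3k^{-2}$.

Since $\varepsilon$ and $k_0$ are arbitrary, for every $\lambda>0$ the variables $\sup_{t\le T}\|u_n(t)\|_{(\lambda)}$ are bounded in probability, uniformly in $n$.

Apply Proposition 7 to any two subsequences of $(u_n)$, in both orders, stopping when either norm $\|\cdot\|_{(1)}$ reaches $M$. On a fixed interval the cutoffs are eventually inactive. Hence $u_n(t)$ is Cauchy in probability in $L^1_{\rm loc}$, for each $t$.

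Before these stopping times the coefficients are bounded by $C_Me^{2|x|}$. The mild formulation and Kolmogorov's criterion (as in [Sh, §6]) then show that $(u_n)$ is locally equicontinuous in probability. So $u_n$ converges locally uniformly in probability to a continuous adapted field $u$, which is a measurable function of $W$.

For every $\lambda>0$ we have $\sup_t\|u(t)\|_{(\lambda)}<\infty$ a.s. Hence $u$ is continuous in $C_{\rm tem}$. The weak form of the equation passes to the limit. ∎

We will use one fact about ODEs. Let $N\le\tilde N$ solve $y'=\kappa yg(y)$, where $g\ge1$ is nondecreasing. Then $\int_{N(t)}^{\tilde N(t)}dz/(zg(z))$ is constant in $t$, so
$$\log\frac{\tilde N(t)}{N(t)}\le g(\tilde N(t))\log\frac{\tilde N(0)}{N(0)}.\tag{6}$$

## 4. Proof of Theorem 2

Since $\gamma<3/2$, we can fix $q>2$, $\kappa>4$ and $\eta\in(0,\frac14)$ such that
$$\gamma-\frac{1-2/\kappa}{q}\le1-2\eta.\tag{7}$$

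**Proposition 9.** *Let $L_k=\log N_k$ be continuous on $[0,T]$ and nondecreasing in $t$ and $k$. Let $G_k\ge1$ be continuous. Suppose that for large $k$:*

*(A1) $|b(z)|\le G_k(t)(1+|z|)+Ck^{-2}|\sigma(z)|$ whenever $|z|\le N_k(t)$;*

*(A2) $\int_0^tG_k+9\log k+\log(1+\sup_{I_k}|u_0|)\le L_k(t)/\kappa$;*

*(A3) $L_{k+1}/L_k\to1$ uniformly, $L_k(T)=O(k^3)$, and $L_k(T)^2=o(k^4L_k(0))$.*

*Then $(N_k)$ is a barrier.*

*Proof.* Fix a large $k$, and fix $n$ and $\tau$ as in (5). Write $u=u_n$, $N=N_{k+1}$, $L=L_{k+1}$ and $G=G_{k+1}$. Put $J=I_k^{+k^2}$, so that $J^{+k^2}\subset I_{k+1}$. By (A2), $N(0)\ge k$. Note that (A1) also holds with $(D_n,S_n)$ in place of $(b,\sigma)$.

*Step 1: a small reference solution.* Let $\pi$ be the projection onto $[-1,1]$, and solve
$$\mathcal LY=-kY+1_{I_{k+1}}S_n(x,\pi(Y))\dot W,\qquad Y(0)=0.$$
By Lemma 4 with $q=\infty$, we have $\mathbb P(\sup|Y|\ge1)\le Ck^3e^{-ck^{1/4}}\le k^{-2}$. Let $\tau_1$ be the minimum of $\tau$ and the first time $\sup_{I_{k+1}}|Y|=1$.

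Up to $\tau_1$, the difference $w=u-Y$ solves $\mathcal Lw=F+\Sigma w\dot W$ on $I_{k+1}$. Here $\Sigma$ is bounded, $\Sigma w=S_n(x,u)-S_n(x,Y)$, and by (A1),
$$|F|\le G(2+|w|)+Ck^{-2}(|\Sigma w|+1)+k.$$

*Step 2: the mass.* Take $\phi$ from Lemma 6(a), equal to $1$ on $J$, with $\ell=k^2$ and $m=\lceil L(T)\rceil$. Put
$$X=k^5+\langle|w|,\phi\rangle,\qquad Q=\int\Sigma^2w^2\phi^2\,dx.$$
Since $|w|\le2e^m$, we have $\frac12\langle|w|,|\phi''|\rangle\le\nu X$, where $\nu=Cm^2/k^4$. By (A3), $\nu=o(L(0))$. By Cauchy–Schwarz, $\langle|F|,\phi\rangle\le GX+\sqrt Q$ for large $k$.

Lemma 5 now gives $dX\le((G+\nu)X+\sqrt Q)\,dt+dM$, where $M$ is a martingale with $d\langle M\rangle=Q\,dt$. With $y=\sqrt Q/X$, Itô's formula bounds the drift of $\sqrt X$ by
$$\tfrac12\sqrt X\,(G+\nu+y-y^2/4)\le\tfrac12\sqrt X\,(G+\nu+1).$$
So $\big(X_t\exp(-\int_0^t(G+\nu+1))\big)^{1/2}$, stopped at $\tau_1$, is a nonnegative supermartingale. With probability at least $1-k^{-2}$ it stays below $k^2$ times its initial value.

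Also $X_0\le k^5(1+\sup_{I_{k+1}}|u_0|)$. By (A2) and Step 1, with probability at least $1-2k^{-2}$,
$$\int_J(1+|u(t)|)\,dx\le X_t\le N(t)^{1/\kappa}e^{(\nu+1)T}\le N(t)^{2/\kappa}\qquad\text{for all }t\le\tau.\tag{8}$$

*Step 3: from the mass to the supremum.* Let $\tau_2$ be the minimum of $\tau$ and the first time the left side of (8) exceeds $N(t)^{2/\kappa}$. Let $\xi=S_n(x,u)1_J1_{[0,\tau_2]}$. By (7),
$$\|\xi(t)\|_{L^q}\le C\big(N^{\gamma q-1}N^{2/\kappa}\big)^{1/q}\le CN(t)^{1-2\eta}.$$
Let $Z$ be as in Lemma 4 with $\lambda=1$. Then $|Z(t)|\le N(t)^{1-\eta}$ for all $t\le T$, except with probability at most $Ck^6\exp(-ck^{2\eta})\le k^{-2}$.

Outside the exceptional events we have $\tau_2=\tau$, and $v=u-Z$ solves $\mathcal Lv=D_n(x,u)+Z$ on $J$. By (3) and (8), $\|D_n(\cdot,u)1_J\|_{L^1}\le CL^2N^{2/\kappa}$. Use Lemma 6(b) and $\|P_sf\|_\infty\le s^{-1/2}\|f\|_{L^1}$. At time $\tau$, on $I_k$, we get
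$$|u|\le N^{1/\kappa}+CL^2N^{2/\kappa}+(1+T)N^{1-\eta}+4Ne^{-k^4/2T}\le CN^{1-\eta}.$$
By (A3), this is less than $N_k(\tau)$ for large $k$. ∎

It remains to choose $L_k$ and $G_k$ in each case, for arbitrary $T$ and $\varepsilon$. Note that $\log(1+\sup_{I_k}|u_0|)=o(k^3)$.

**Case (i).** Take $L_k(t)=\varepsilon k^3e^{C_2\kappa(t-T)}$ and $G_k=C_2L_k$, with $C_2$ large enough for (A1). Then $\int_0^tG_k=(L_k(t)-L_k(0))/\kappa$, and (A2) and (A3) follow.

**Case (ii).** By (3), we may replace $g$ by $C\min\{g,\log^2(e+z)\}$. Then $|b(z)|\le(1+|z|)g(|z|)$, and the hypotheses on $g$ still hold. Let
$$N_k'=\kappa N_kg(N_k),\qquad N_k(0)=k^{10\kappa},\qquad G_k=g(N_k).$$
Conditions (A1) and (A2) are immediate. With $y=k^{1/3}$,
$$\int_{k^{10\kappa}}^{e^y}\frac{dz}{zg(z)}\ge\int_y^{e^y}\frac{dz}{zg(z)}-\log(30\kappa)\to\infty.$$
So $L_k(T)\le k^{1/3}$ for large $k$. By (6), $L_{k+1}-L_k\le Ck^{2/3}/k\to0$. This gives (A3).

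**Case (iii).** Take $L_k=\varepsilon k^3$ and $G_k=Ck^2$. For $|z|\le e^k$, (3) gives $|b(z)|\le Ck^2(1+|z|)$. For $|z|>e^k$, it gives $|b(z)|\le Ck^{-2}|\sigma(z)|$. So (A1) holds, and (A2) and (A3) are clear.

Propositions 8 and 9 give a solution on every $[0,T]$. These solutions are consistent by uniqueness. ∎

## 5. Existence up to $T^*$

Assume (B) and (S). Then $\sigma$ has at most linear growth. The drift $b\wedge n$ is bounded and satisfies (2). So $u^{(n)}$ exists by Theorem 2(i), and it increases with $n$ by comparison.

Suppose first that $b(z)/(z\log z\log\log z)$ is bounded. Then Theorem 2(ii) gives a global solution. On $[R,e^R]$ the denominator in (4) is at most $Cz\log z\log\log z$, so $T^*=\infty$.

We may therefore assume that the ratio tends to $\infty$. Then
$$\int_y^{y'}\frac{dz}{b(z)}\to0\quad\text{whenever }y\to\infty,\ y\le y',\text{ and }\frac{\log\log y'}{\log\log y}\text{ stays bounded}.\tag{9}$$
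Put $g(z)=b(z)/z$, so that $g(z)\ge\log z$ for large $z$. Let $a=\sqrt{\log R}$. Define $H=H(R)>1$ and $h=h(R)$ by
$$a\,\frac{\rho(H)}H=(\log H)^{1/9},\qquad\log h=(\log H)^{1/10}.\tag{10}$$
The function $\rho(z)/z$ is continuous and nonincreasing. So $H(R)$ is well defined and increases to $\infty$, and
$$\log H(R)\le C(\log R)^{9/2},\qquad\frac{\log H(R')}{\log H(R)}\le\Big(\frac{\log R'}{\log R}\Big)^{9/2}\quad(R'\ge R).\tag{11}$$

**Lemma 10.** $\displaystyle T^*=\liminf_{R\to\infty}\int_H^{e^R}\frac{dz}{b(z)}=\liminf_{R\to\infty}\int_h^{e^R}\frac{dz}{b(z)}.$

*Proof.* For $z_1\le z\le h$ we have $a|\sigma(z)|\ge cz(\log H)^{1/9}$. This range contributes at most $C(\log H)^{1/10-1/9}\to0$ to (4). By (9), $\int_h^Hdz/b\to0$. For $z\ge H$ we have $a|\sigma(z)|\le Cz(\log H)^{1/9}=o(b(z))$, uniformly in $z$. ∎

*Proof of Theorem 1(a).* Let $T<T^*$. Choose $\kappa>1$ with $\kappa T<T^*$, and then $\varepsilon\in(0,1)$ with $(1+\varepsilon)/\kappa+\varepsilon<1$. Define
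$$N_k'=\kappa b(N_k),\qquad N_k(0)=H(k^{1/3}).$$
By Lemma 10, $L_k(T)\le k^{1/3}$ for large $k$. By (11), $L_{k+1}(0)-L_k(0)\le C(\log k)^{7/2}/k$. By (3), $g(N_{k+1}(T))\le Ck^{2/3}$. Hence (6) shows that $N_{k+1}/N_k\to1$ uniformly on $[0,T]$.

We verify (5), writing $N=N_{k+1}$. The field $\xi=S_n(x,u_n)1_{I_{k+1}}1_{[0,\tau]}$ satisfies
$$|\xi(t)|\le C\rho(N(t))\le K(t):=C\,\frac{\rho(N(0))}{N(0)}\,N(t).$$
Let $Z$ be as in Lemma 4, with $q=\infty$ and $\lambda=\log N(0)$. By (10), $(N(0)/\rho(N(0)))^2\ge\frac13\lambda^{-2/9}\log k$. Hence $|Z(t)|\le\varepsilon N(t)$ for all $t\le T$, except with probability at most
$$Ck^4\exp\big(-c\varepsilon^2\lambda^{1/4-2/9}\log k\big).$$
This is at most $k^{-2}$ for large $k$, because $\lambda\to\infty$.

On the good event, $v=u_n-Z$ solves $\mathcal Lv=D_n(x,u_n)+\lambda Z$ on $I_{k+1}$. By (B), $|b(z)|\le b(N)$ for $|z|\le N$ and large $k$. Also $\lambda|Z|\le\varepsilon N\log N\le\varepsilon b(N)$. Lemma 6(b) gives, on $I_k$,
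$$|u_n(\tau)|\le\|u_0\|_\infty+(1+\varepsilon)\int_0^\tau b(N)\,ds+\varepsilon N(\tau)+4N(\tau)e^{-k^4/2T}\le\Big(\frac{1+\varepsilon}\kappa+\varepsilon+o(1)\Big)N(\tau).$$
This is less than $N_k(\tau)$ for large $k$. So $(N_k)$ is a barrier, and Proposition 8 gives a solution $u$ on $[0,T]$.

It remains to identify $u$ with $\lim u^{(n)}$, in either case of (B). By comparison, $u^{(1)}\le u^{(n)}\le u$. Stop when $\|u\|_{(1)}$ or $\|u^{(1)}\|_{(1)}$ reaches $M$. On any fixed interval the truncation of $b$ is then inactive for large $n$. So Proposition 7 applies to the pairs $(u,u^{(n)})$. Equicontinuity, as in Proposition 8, gives $u^{(n)}\to u$ locally uniformly in probability. By monotonicity the convergence is almost sure. ∎

## 6. Explosion after $T^*$

Assume $T^*<\infty$, and keep the notation $g,a,h,H$ of Section 5. Choose $B\ge0$ with $b\ge-B$. Choose $z_0<\inf u_0$ such that $\sigma$ has no zero in $[z_0,\infty)$. Put
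$$\tilde\sigma(y)=\sigma(z_0+y),\qquad A_0=(\inf u_0-z_0)/40.$$
By (S), $|\tilde\sigma(y)|\le C(1+|y|)$ for all $y$, and $|\tilde\sigma(y)|\ge c\rho(y\vee1)$ for $y\ge0$. Hence (10) gives
$$a|\tilde\sigma(y)|\ge c_0(\log H)^{1/9}y\qquad(0\le y\le H).\tag{12}$$

### 6.1 One step

The next lemma will be used to create a peak, to grow it, and to spread it.

**Lemma 11.** *Fix $\theta>0$. There are $c,C,\delta_0>0$ with the following property. Let $I$ be a compact interval with $|I|\ge2$. Let $A\ge A_0$, $0<\delta\le\delta_0$, $0\le r\le\theta/\delta$ and $t\ge0$. Let $U$ be continuous and adapted. Suppose that on $[t,t+\delta]\times I^{+3}$,*
$$\mathcal LU=D+\tilde\sigma(U)\dot W,\qquad D\ge r(U-A)-B\ \text{ wherever }U\le40e^\theta A.\tag{13}$$
*Then, outside an event of probability at most $C|I|\exp(-c\delta^{-1/4})$, the two conditions*
$$U(t)\ge40A\ \text{ on }I,\qquad U\ge-A\ \text{ on }[t,t+\delta]\times I^{+3}\tag{14}$$
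*imply that $U(t+s)\ge e^{rs}A$ on $I^{+\sqrt s}$ for all $s\le\delta$.*

*Proof.* Shift time so that $t=0$. Let
$$\Psi(s)=A+Ae^{rs}(40P_s1_I-3).$$
Then $\mathcal L\Psi=r(\Psi-A)$ and $|\Psi|\le38e^\theta A$.

Let $\mathcal N$ be standard normal, and let $\delta_0$ be small. On $I^{+\sqrt s}$ we have $P_s1_I\ge\mathbb P(1\le\mathcal N\le s^{-1/2})\ge\frac18$. Outside $I^{+1}$ we have $P_s1_I\le\frac1{80}$. Therefore
$$\Psi\ge A+2Ae^{rs}\ \text{ on }I^{+\sqrt s},\qquad\Psi\le-\tfrac32A\ \text{ outside }I^{+1}.\tag{15}$$

Let $\pi$ be the projection onto $[-A/2,A/2]$, and solve
$$\mathcal LZ=rZ-B+\xi\dot W,\qquad\xi=1_{I^{+3}}\,\tilde\sigma(\Psi+\pi(Z)),\qquad Z(0)=0.$$
Here $|\xi|\le CA$. The term $-B$ contributes at most $Be^\theta\delta\le A/4$ to $|Z|$, for small $\delta_0$. The stochastic part of $Z$ equals $e^{(r+\lambda)s}Z'$, where $Z'$ is the field of Lemma 4 with $\lambda=1/\delta$ and integrand $e^{-(r+\lambda)s}\xi1_{[0,\delta]}$. Since $(r+\lambda)\delta\le\theta+1$, that lemma gives
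$$\mathbb P\Big(\sup_{[0,\delta]\times\mathbb R}|Z|\ge A/2\Big)\le C|I|\exp(-c\delta^{-1/4}).$$

Put $V=\Psi+Z$ and $w=V-U$. Work on the $\mathcal F_0$-event that (14) holds at time $0$; there $w(0)\le0$ on $I^{+3}$. Stop when $|Z|$ reaches $A/2$, or $U$ goes below $-A$, somewhere on $I^{+3}$. Until then,
$$\mathcal Lw=F+\Sigma w\dot W\ \text{ on }I^{+3},\qquad F=r(V-A)-B-D.$$
Where $w\ge0$ we have $U\le V\le40e^\theta A$, so $F\le rw$ by (13). On $I^{+3}\setminus I^{+1}$ we have $V\le-A\le U$ by (15), so $w^+=0$ there.

Take a test function $\phi\ge0$ on $I^{+3}$ equal to $1$ on $I^{+1}$. Then $\langle w^+,\phi''\rangle=0$. By Lemma 5, the stopped process $e^{-rs}\langle w^+(s),\phi\rangle$ is a nonnegative local supermartingale starting at $0$. So it vanishes, and $U\ge V\ge\Psi-A/2$. Now use (15). ∎

### 6.2 Planting a peak

Fix $T^*<T_1<T_2$ and put $T=T_2+1$. Choose $\theta$ so large that $\Lambda=e^\theta/40$ satisfies
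$$\Lambda>1,\qquad\frac{\theta}{\log\Lambda}\,T^*<T_1.\tag{16}$$
By Lemma 10, we can let $R\to\infty$ along a sequence on which $\int_h^{e^R}dz/b\to T^*$. Choose $n=n(R)$ so large that $b\le n$ on $[z_0,z_0+40e^{\theta+R}]$. Put
$$U=u^{(n)}-z_0,\qquad m=\lfloor R^{1/5}\rfloor,\qquad E_R=\big\{U\ge e^{R/2}\text{ on }[T_1,T_2]\times[-m,m]\big\}.$$
We will prove that $\mathbb P(E_R)\to1$.

For $1\le i\le m$ let $J_i=(10i-5,10i+5)$. With $\varepsilon=1/(10\sqrt T)$, define
$$\vartheta_i=\varepsilon a\operatorname{sgn}(\tilde\sigma(U))\,1_{[0,T]\times J_i},\qquad\mathcal E_i=\exp\Big(\iint\vartheta_i\,dW-\frac12\iint\vartheta_i^2\Big),\qquad d\mathbb Q_i=\mathcal E_i\,d\mathbb P.$$
We have $\iint\vartheta_i^2\le\frac1{10}\log R$. So $\mathbb E\mathcal E_i=1$ and $\mathbb E\mathcal E_i^2\le R^{1/10}$.

For $i\ne j$ the supports of $\vartheta_i$ and $\vartheta_j$ are disjoint. Hence $\mathcal E_i\mathcal E_j$ is the stochastic exponential of $\vartheta_i+\vartheta_j$, and it has mean $1$. Thus the $\mathcal E_i$ are uncorrelated, and
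$$\Big|\mathbb P(E_R)-\frac1m\sum_{i}\mathbb Q_i(E_R)\Big|\le\Big\|1-\frac1m\sum_i\mathcal E_i\Big\|_{L^2(\mathbb P)}\le\Big(\frac{R^{1/10}}m\Big)^{1/2}\to0.\tag{17}$$
It therefore suffices to show that $\mathbb Q_i(E_R)\to1$, uniformly in $i$.

By Girsanov's theorem, $W_i=W-\vartheta_i\,dt\,dx$ is a white noise under $\mathbb Q_i$. On $[0,T]$,
$$\mathcal LU=D+\tilde\sigma(U)\dot W_i,\qquad D=(b\wedge n)(z_0+U)+\varepsilon a|\tilde\sigma(U)|1_{J_i}\ge-B.$$
In particular, the inequality in (13) is automatic where $U\le A$.

### 6.3 The three phases

We apply Lemma 11 under $\mathbb Q_i$ on consecutive deterministic time intervals. For now we assume the second condition in (14) at every step. It is verified at the end.

In the first two phases we take $I=[10i-1,10i+1]$. At step $j\ge0$ we use $A_j=\Lambda^jA_0$, a rate $r_j$ chosen below, and $\delta_j=\theta/r_j$. Initially $U\ge40A_0$. A successful step ends with $U\ge e^\theta A_j=40A_{j+1}$ on $I$, as the next step requires. All the rates tend to $\infty$ uniformly as $R\to\infty$, so $\delta_j\le\delta_0$.

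**Phase 1: the steps with $A_j<h$.** Take $r_j=c_0\varepsilon(\log H)^{1/9}$. For large $R$ we have $40e^\theta h\le H$, so (13) follows from (12).

There are at most $C\log h=C(\log H)^{1/10}$ such steps. Their total duration $t'$ is at most $C(\log H)^{-1/90}\to0$. Their total failure probability is at most
$$C(\log H)^{1/10}\exp\big(-c(\log H)^{1/36}\big)\to0.$$

**Phase 2: the steps with $h\le A_j<e^R$.** Take $r_j=g(A_j/2)$. For large $R$ we have $A_j\ge2|z_0|$. So where $A_j\le U\le40e^\theta A_j$,
$$D\ge(z_0+U)\,g(z_0+U)\ge(U-A_j)\,g(A_j/2).$$
This gives (13).

Since $r_j\ge\log(A_j/2)\ge cj$, the total failure probability is bounded by a tail of the convergent series $\sum_jC\exp(-cj^{1/4})$. It therefore tends to $0$.

Since $g$ is nondecreasing,
$$\delta_j\le\frac\theta{\log\Lambda}\int_{A_j/(2\Lambda)}^{A_j/2}\frac{dz}{b(z)}.$$
So this phase ends at a time
$$t''\le t'+\frac\theta{\log\Lambda}\int_{h/(2\Lambda)}^{e^R}\frac{dz}{b(z)}.$$
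By (9) and (16), $\limsup t''<T_1$. If all steps succeed, then $U(t'')\ge40e^R$ on $I$.

**Phase 3: spreading.** From time $t''$ take $r=0$ and $\delta=R^{-9/10}$, so that (13) holds everywhere. At step $j\ge0$ of this phase, use the interval $I^{+j\sqrt\delta}$ and $A=40^{-j}e^R$. Again each successful step supplies the first condition in (14) for the next. Continue until time $T_2$ is passed.

This takes at most $TR^{9/10}$ steps. So for large $R$ we always have $A\ge e^{R/2}$, and the intervals stay inside $[-R+3,R-3]$. The total failure probability is at most $CR^2\exp(-cR^{9/40})\to0$.

The intervals expand at speed $\delta^{-1/2}=R^{9/20}$, which is much larger than $m$. Hence every step that meets $[T_1,T_2]$ uses an interval containing $[-m,m]$. So $E_R$ occurs if all steps succeed.

**The second condition in (14).** Under $\mathbb Q_i$, let $\underline U$ be the solution, given by Theorem 2(i), of
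$$\mathcal L\underline U=-B+\tilde\sigma(\underline U)\dot W_i,\qquad\underline U(0)=40A_0.$$
By comparison, $U\ge\underline U$. By strong existence and uniqueness, the law of $\underline U$ does not depend on $i$ or $R$, and it is invariant under spatial translations.

The paths of $\underline U$ are continuous in $C_{\rm tem}$, and $t'\to0$ and $h\to\infty$. So with probability tending to $1$, uniformly in $i$,
$$\underline U\ge0\ \text{ on }[0,t']\times J_i,\qquad\underline U\ge-h\ \text{ on }[0,T]\times J_i,\qquad\underline U\ge-e^{R/2}\ \text{ on }[0,T]\times[-R,R].$$
These three bounds give the second condition in (14) in phases 1, 2 and 3 respectively. Therefore $\min_i\mathbb Q_i(E_R)\to1$, and (17) gives $\mathbb P(E_R)\to1$.

*Proof of Theorem 1(b) and (c).* The sequence $u^{(n)}$ is increasing. So $\mathbb P(E_R)\to1$ implies that, for every $\ell$,
$$\inf_{[T_1,T_2]\times[-\ell,\ell]}u^{(n)}\uparrow\infty\qquad\text{a.s.}$$
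Taking countably many $T_1,T_2,\ell$ proves (b).

For (c), apply the comparison principle with the drift $b\wedge n$. It gives $u\ge u^{(n)}$ up to $\tau$, for every $n$. On $\{\tau>T^*\}$, part (b) would then force $u(\tau,0)=\infty$. So this event is null. ∎

## 7. Proof of Corollary 3, and further examples

If $b(z)/(z\log z\log\log z)$ is bounded, both formulas give $\infty$, which equals $T^*$. Otherwise we use Lemma 10 and (9).

- For $\gamma<1$, (10) gives $\log H\asymp\log\log R$. So the lower limit $H$ may be replaced by $y=\log R$.
- For $\gamma=1$, (10) gives $\log H=(\log R)^{9/2}$. So $H$ may be replaced by $y=R$.

This proves the two formulas.

The function $b_*$ is locally Lipschitz and nondecreasing. For a.e. $z>1$ it satisfies $b_*'(z)=b_*(\log z)+b_*'(\log z)$. Induction over the intervals $[1,e],[e,e^e],\dots$ gives $b_*(z)\le z^2$ and $b_*'(z)\le2z$ for $z\ge1$. Hence $b_*'(z)\le\log^2z+2\log z$ for $z\ge e$, and (2) holds.

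Also $b_*(z)/z=b_*(\log z)$, and for large $z$ we have $b_*(z)/(z\log z\log\log z)=b_*(\log\log\log z)\to\infty$. So (B) holds.

Let $\Phi(z)=\int_0^zdy/b_*(y)$. The substitution $y=e^s$ gives
$$\Phi(e^z)=\Phi(z)+1\qquad(z\ge0).$$
Thus $\Phi(\infty)=\infty$, which is Osgood's condition. The two formulas give $T^*=2$ for $\gamma<1$ and $T^*=1$ for $\gamma=1$. For $1<\gamma<3/2$, Theorem 2(iii) applies. ∎

**Remark.** The proofs of Theorem 1(b) and (c) use (2) only for the truncations $b\wedge n$. They therefore apply to every $b$ satisfying (B) whose truncations are Lipschitz. Here are two consequences.

1. Let $\sigma(z)=z$, $u_0\equiv1$ and $b(z)=z^+\log^{1+\theta}(1+z^+)$. Then explosion is instantaneous and everywhere for every $\theta>0$. This was known for $\theta>3$ [JO].
2. The drift $b(z)=(1+\Phi(z^+))\,b_*(z)$ satisfies $\int_0^zdy/b(y)=\log(1+\Phi(z))\to\infty$, so the ODE $\dot z=b(z)$ is global. But $T^*=0$ for additive noise, and also for $\sigma(z)=z$ with $u_0\equiv1$. In these cases (1) explodes instantaneously and everywhere.
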